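\documentclass{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\fa}{\mathfrak{A}}
\newcommand{\fb}{\mathfrak{B}}
\newcommand{\fh}{\mathfrak{H}}
\newcommand{\fk}{\mathfrak{K}}
\newcommand{\fm}{\mathfrak{M}}
\newcommand{\fq}{\mathfrak{Q}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\range}{Range}
\DeclareMathOperator{\lev}{lev}

\begin{document}

\title{$q$-pure E$_0$-semigroups over infinite-dimensional Hilbert spaces}
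\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jankowski, Markiewicz and Powers proved that a $q$-pure E$_0$-semigroup of type II$_0$ arising over a finite-dimensional Hilbert space is cocycle conjugate to one of range rank one, and asked whether this persists in infinite dimensions. We prove that it does for $q$-weight maps of finite range rank over any separable Hilbert space, and we classify the resulting E$_0$-semigroups. We show that in general it does not. We also determine the possible ordered semigroups of flow subordinates of a $q$-pure E$_0$-semigroup. Each is an interval whose idempotents form a closed set containing the endpoints. Every such closed set occurs for continuum many $q$-pure E$_0$-semigroups of type II$_0$, none of which can be obtained from a $q$-weight map of finite range rank.
\end{abstract}

\maketitle

\section{Introduction}

An E$_0$-semigroup is a weakly continuous one-parameter semigroup of unital $*$-endomorphisms of the algebra of bounded operators on a separable Hilbert space. We use the terminology of Arveson~\cite{arv}. Powers~\cite{powers-flows} showed that spatial E$_0$-semigroups can be obtained, up to cocycle conjugacy, by dilating CP-flows, and that a CP-flow over a Hilbert space $\fk$ is encoded by a $q$-weight map with values in $\fb(\fk)$. The dimension of the range of this map is its range rank. A CP-flow is $q$-pure if the CP-flows that it dominates are totally ordered.

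The $q$-pure flows over $\cc$ were found by Powers~\cite{powers-holyoke}, and further families by Jankowski~\cite{jankowski}. Jankowski, Markiewicz and Powers~\cite{jmp12} described the $q$-pure $q$-weight maps of range rank one, excluded range rank two in type II$_0$, and gave a criterion for comparing maps of range rank one when $\dim\fk<\infty$. The strongest earlier result that we know is in their later paper~\cite{jmp19}: if $\dim\fk<\infty$, every $q$-pure E$_0$-semigroup of type II$_0$ arising over $\fk$ is cocycle conjugate to one of range rank one. They call the extension to infinite-dimensional $\fk$ ``the next burning question''.

In this paper we settle that question. On the positive side, let $\omega$ be a unital $q$-pure $q$-weight map of finite range rank over any separable Hilbert space, inducing an E$_0$-semigroup of type II$_0$. We prove that the range rank of $\omega$ is a perfect square, and that the E$_0$-semigroup is cocycle conjugate to one of range rank one (Theorem~\ref{finite}). We also prove the cocycle conjugacy criterion for range rank one without restriction on dimension (Theorem~\ref{criterion}). It is stated in that generality in \cite[Section 2]{jmp19}, where it is noted that the proof in \cite{jmp12} covers finite dimensions. These two theorems classify the $q$-pure E$_0$-semigroups of type II$_0$ and finite range rank.

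Without the hypothesis of finite range rank, the answer is negative. We first show that the flow subordinates of any $q$-pure E$_0$-semigroup form an interval (Theorem~\ref{interval}), which answers a question in \cite[Section 4]{jmp12}. This interval is a commutative semigroup, determined by its set of idempotents, which is a closed set $D\subseteq[0,1]$ containing $0$ and $1$. We then construct, for \emph{every} such $D$, continuum many mutually non-cocycle conjugate $q$-pure E$_0$-semigroups of type II$_0$, none of which is cocycle conjugate to one of finite range rank (Theorem~\ref{main}). Thus the least range rank in a $q$-pure cocycle conjugacy class of type II$_0$ is $1$ or $\infty$, and both values occur. The reduction to range rank one fails even when $D=\{0,1\}$, and at the other extreme every flow subordinate can be a semigroup of endomorphisms. We consider only unital maps in these theorems, and we do not classify the classes of infinite range rank.

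Several ideas come from earlier work. Boundary expectations are from \cite{jmp12}. Writing a $q$-weight map in terms of the inverse of a conditionally negative map is an idea of \cite{jmp19}, although we use no result of that paper. Our examples use the random set product systems of Tsirelson~\cite{tsirelson} and Liebscher~\cite{liebscher}, and random Cantor sets of a different kind appear in \cite[Section 4.4]{liebscher}. The approximating cocycles in Lemma~\ref{ivt} appear in \cite[Section 5]{tsirelson}, and the semigroups in Theorem~\ref{interval} are ordinal sums in the sense of Mostert and Shields~\cite{ms}. The rank argument in Proposition~\ref{norank} is of a kind familiar for finitely correlated states~\cite{fnw}.

Section~\ref{sec-prelim} collects the results that we quote. Section~\ref{sec-sub} describes the subordinates of a $q$-pure E$_0$-semigroup. Section~\ref{sec-finite} treats finite range rank, and Section~\ref{sec-infinite}, which is independent of Section~\ref{sec-finite}, contains the examples.

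\section{Preliminaries}\label{sec-prelim}

Hilbert spaces are separable, and inner products are conjugate linear in the first entry. We abbreviate ``completely positive'' to CP, and for maps $\phi\le\psi$ means that $\psi-\phi$ is CP. Identity maps are denoted by $\iota$. Numbered references to \cite{jmp12} follow the arXiv version of June 2011.

\subsection{CP-flows and $q$-weight maps}
Let $\fh=\fk\otimes L^2(0,\infty)$, let $S_t$ be the right shift, and let $E(s,t)$ be the projection onto functions supported in $(s,t)$. A \emph{CP-flow} over $\fk$ is a CP-semigroup $\beta$ on $\fb(\fh)$ with $\beta_t(A)S_t=S_tA$. Its \emph{flow subordinates} are the CP-flows $\beta'$ with $\beta'_t\le\beta_t$ for all $t$, and $\beta$ is \emph{$q$-pure} if these are totally ordered.

Put $(\Lambda(A)f)(x)=e^{-x}Af(x)$ for $A\in\fb(\fk)$. We also write $\Lambda$ for $\Lambda(I)$, and we let $\fa(\fh)=(I-\Lambda)^{1/2}\fb(\fh)(I-\Lambda)^{1/2}$. We work throughout with the dualized maps of \cite{jmp12}. So a \emph{boundary weight map} is a linear map $\omega$ on $\fa(\fh)$ such that $B\mapsto\omega((I-\Lambda)^{1/2}B(I-\Lambda)^{1/2})$ is normal, and it is called CP if the latter map is. Put $A|_t=E(t,\infty)AE(t,\infty)$ and $\omega|_t(A)=\omega(A|_t)$. Then $\omega|_t(A)\to\omega(A)$ weakly as $t\to0$ for $A\in\fa(\fh)$.

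A CP boundary weight map $\omega:\fa(\fh)\to\fb(\fk)$ with $\omega(I-\Lambda)\le I$ is a \emph{$q$-weight map} if, for every $t>0$,
$$\pi_t=(\iota+\omega|_t\Lambda)^{-1}\omega|_t$$
exists and is a CP contraction. The family $\pi_t$ is the \emph{generalized boundary representation}, and $\eta\le_q\omega$ means that the one of $\eta$ is dominated by that of $\omega$ for every $t$. The map $\omega$ is \emph{unital} if $\omega(I-\Lambda)=I$. It has \emph{trivial normal spine} if $\pi_t(E(s,\infty))\to0$ strongly as $t\to0$ for each $s>0$. Its \emph{range rank} is $\dim\range\omega$.

A map between spaces of $2\times2$ operator matrices is a \emph{block map} if each entry of the image depends only on the same entry of the argument. If a $q$-weight map $\Omega$ over $\fk_1\oplus\fk_2$ is a block map with diagonal blocks $\omega_1,\omega_2$, its upper right block is a \emph{$q$-corner} from $\omega_1$ to $\omega_2$. The corner is \emph{hyper-maximal} if no other block $q$-weight map $\Omega'\le_q\Omega$ has the same corner.

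\begin{theorem}[\cite{powers-flows,jmp12}]\label{known}\
\begin{enumerate}[(i)]
\item There is an order isomorphism between CP-flows $\beta$ and $q$-weight maps $\omega$, determined by
\begin{equation}\label{resolvent}
\int_0^\infty e^{-t}\beta_t(A)\,dt=\Gamma(A)+\Lambda(\omega(\Gamma(A))),\qquad
\Gamma(A)=\int_0^\infty e^{-t}S_tAS_t^*\,dt .
\end{equation}
The flow is unital if and only if $\omega$ is. In that case its minimal dilation, the E$_0$-semigroup \emph{induced} by $\omega$, has type II$_0$ if and only if $\omega$ has trivial normal spine.
\item If $\eta\le_q\omega$, then $\eta(I-\Lambda)\le\omega(I-\Lambda)$, with equality only if $\eta=\omega$.
\item Two unital $q$-weight maps with trivial normal spines induce cocycle conjugate E$_0$-semigroups if and only if there is a hyper-maximal $q$-corner between them.
\item Let $\omega$ be unital, of finite range rank and with trivial normal spine. Then $\pi_t(\Lambda(A))\to A$ as $t\to0$ for all $A\in\range\omega$, and there is a unital complete order isomorphism from a finite-dimensional C$^*$-algebra onto $\range\omega$.
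\item The unital $q$-weight maps of range rank one with trivial normal spine are the maps $\mu(\cdot)I$, where $\mu$ is an unbounded positive scalar boundary weight with $\mu(I-\Lambda)=1$. Such a map is $q$-pure if and only if $\mu$ dominates no non-zero bounded positive boundary weight and $\mu(\Lambda(e))=\infty$ for every rank one projection $e$.
\end{enumerate}
\end{theorem}

For (i)--(iii) see \cite[Section 2]{jmp12}. Part (iv) is \cite[Theorem 3.2]{jmp12} together with the Choi--Effros theorem~\cite{ce}, and (v) is \cite[Theorems 4.3, 5.3 and 5.7]{jmp12}.

\subsection{Local cocycles}
Let $\alpha$ be an E$_0$-semigroup on $\fb(\ch)$ which is a CP-flow. Let $\fq(\alpha)$ be the set of strongly continuous families $C=(C_t)$ with
$$0\le C_t\le I,\qquad C_t\in\alpha_t(\fb(\ch))',\qquad C_{s+t}=C_s\alpha_s(C_t),\qquad C_tS_t=S_t .$$
Sending $C$ to the semigroup $C_t\alpha_t(\cdot)$ is an order isomorphism onto the flow subordinates of $\alpha$. More generally, the minimal dilation $(\alpha,W)$ of a unital CP-flow $\beta$ can be chosen to be a CP-flow in such a way that the isometry $W$ intertwines the shifts. Then $\alpha_t(WW^*)W=W$, and sending $C$ to $W^*C_t\alpha_t(W\,\cdot\,W^*)W$ is an order isomorphism of $\fq(\alpha)$ onto the flow subordinates of $\beta$ \cite[Theorem 3.5 and Lemma 4.50]{powers-flows}.

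Let $(E_t)$ be the product system of $\alpha$ and $u$ the unit given by the shift. Then $\alpha_t(\fb(\ch))'=\fb(E_t)$, and $\fq(\alpha)$ consists of the families of positive contractions with $C_{s+t}=C_s\otimes C_t$ and $C_tu_t=u_t$. In type II$_0$ the unit is unique up to scalars, so $\fq(\alpha)$ is a cocycle conjugacy invariant.

\subsection{Conditionally CP maps}
Let $\cb$ be a finite-dimensional C$^*$-algebra. A $*$-preserving map $\phi:\cb\to\cb$ is \emph{conditionally CP} if $e^{t\phi}$ is CP for all $t\ge0$. These maps form a closed cone. It contains the CP maps and the maps $b\mapsto k^*b+bk$, which we call \emph{drifts}. We use the following standard facts~\cite{el,gks}.
\begin{enumerate}[(C1)]
\item If $\phi$ is conditionally CP, then $\partial\phi(b):=\phi(b^*b)-\phi(b^*)b-b^*\phi(b)+b^*\phi(1)b\ge0$.
\item A conditionally CP map on $M_n(\cc)$ is the sum of a drift and a map $b\mapsto\sum_l Y_l^*bY_l$ with $\tr Y_l=0$.
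\item If $b\mapsto\sum_l Y_l^*bY_l-\sum_l Z_l^*bZ_l$ is conditionally CP on $M_n(\cc)$ and $\tr X=0$, then $\sum_l|\tr(Y_lX)|^2\ge\sum_l|\tr(Z_lX)|^2$.
\item If $-\phi$ is conditionally CP and $\phi(1)\ge\eps1$ with $\eps>0$, then $e^{-t\phi}(1)\le e^{-\eps t}1$. Hence $\phi^{-1}=\int_0^\infty e^{-t\phi}dt$ exists and is CP.
\end{enumerate}

\section{Subordinates and $q$-purity}\label{sec-sub}

Let $\alpha$ be an E$_0$-semigroup on $\fb(\ch)$ which is a CP-flow, and put $p_t=S_tS_t^*$. Then $p$ is the least element of $\fq(\alpha)$ and $I$ is the greatest. The projections $\alpha_r(p_s)$ commute when the intervals $(r,r+s)$ are disjoint, and $\alpha_r(p_{s+t})=\alpha_r(p_s)\alpha_{r+s}(p_t)$. So they generate an abelian von Neumann algebra $\mathcal A$.

Fix a faithful normal state $\rho$ on $\fb(\ch)$ and let $\tau(C)=\rho(C_1)$. Since $C_t=\alpha_t(S_{1-t})^*C_1\alpha_t(S_{1-t})$ for $t\le1$, the operator $C_1$ determines $C$. Hence $\tau$ is strictly increasing. The algebraic conditions defining $\fq(\alpha)$ imply
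\begin{equation}\label{cont}
0\le C_s-C_t\le\alpha_s(I-p_{t-s}),\qquad s<t .
\end{equation}
The right side tends strongly to $0$ when $t-s\to0$ and $s$ stays bounded, because $s\mapsto\rho\circ\alpha_s$ is norm continuous. So continuity of $C$ is automatic, and $\fq(\alpha)$ is closed under monotone limits.

\begin{lemma}\label{ivt}
For every $\theta\in[\tau(p),1]$ there is $C\in\fq(\alpha)$ with $\tau(C)=\theta$ and $C_t\in\mathcal A$ for all $t$.
\end{lemma}
\begin{proof}
For $h=2^{-n}$ and $\lambda\in[0,1]$, let $c=p_h+\lambda(I-p_h)$ and
$$C^{(n)}_{kh}=c\,\alpha_h(c)\cdots\alpha_{(k-1)h}(c).$$
This is $p_{kh}$ for $\lambda=0$ and $I$ for $\lambda=1$, so we can choose $\lambda=\lambda_n$ with $\rho(C^{(n)}_1)=\theta$. Pass to a subsequence along which $C_t^{(n)}$ has a weak limit $C_t$ for every dyadic $t$. Then $p_t\le C_t\le I$, $C_t\in\mathcal A\cap\alpha_t(\fb(\ch))'$ and $\rho(C_1)=\theta$.

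For dyadic $s,t$ and large $n$ we have $C^{(n)}_{s+t}=C^{(n)}_s\alpha_s(C^{(n)}_t)$. This is an elementary tensor in the decomposition $\fb(\ch)=\alpha_s(\fb(\ch))'\,\bar\otimes\,\alpha_s(\fb(\ch))$, and tensor products are jointly weakly continuous on bounded sets. So $C_{s+t}=C_s\alpha_s(C_t)$. By \eqref{cont}, $C$ extends continuously to all $t\geq0$, and the extension lies in $\fq(\alpha)$.
\end{proof}

\begin{theorem}\label{interval}
Let $\alpha$ be a $q$-pure E$_0$-semigroup. Then $\fq(\alpha)$ is a commutative semigroup under pointwise multiplication, and it is order isomorphic to $[0,1]$. The projection-valued cocycles correspond to a closed set $D(\alpha)$ containing $0$ and $1$. The component of $[0,1]\setminus D(\alpha)$ containing a cocycle $C$ is $\{C^r:0<r<\infty\}$. If $C\le P\le C'$ with $P$ projection-valued, then $CC'=C$.
\end{theorem}
\begin{proof}
Since $\fq(\alpha)$ is totally ordered, $\tau$ is injective. By Lemma~\ref{ivt} it is an order isomorphism onto $[\tau(p),1]$, which we rescale to $[0,1]$, and every cocycle in $\fq(\alpha)$ takes values in $\mathcal A$. So products and positive powers of elements of $\fq(\alpha)$ lie in $\fq(\alpha)$. Monotone limits of projections are projections, so $D(\alpha)$ is closed.

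Suppose that $C$ is not projection-valued. Then no $C^r$ is projection-valued, $\tau(C^r)$ is continuous in $r$, and the limits of $C^r$ as $r\to0$ and $r\to\infty$ are projection-valued elements of $\fq(\alpha)$. This identifies the component of $C$. Finally, $C\le P\le C'$ gives $C=CP$ and $PC'=P$.
\end{proof}

The set $D(\alpha)$ is defined up to an increasing homeomorphism of $[0,1]$, that is, as an ordered set. By the theorem, it determines the ordered semigroup $\fq(\alpha)$. The next statement is the unital case of the first assertion of \cite[Theorem 2.2]{jmp19}, which is proved there for $\dim\fk<\infty$ and conjectured in general.

\begin{cor}
Let $\omega$ be a unital $q$-pure $q$-weight map over $\fk$, and let $\rho$ be a faithful normal state on $\fb(\fk)$. Then $\eta\mapsto\rho(\eta(I-\Lambda))$ is a bijection from the $q$-subordinates of $\omega$ onto $[0,1]$.
\end{cor}
\begin{proof}
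The map is strictly increasing by Theorem~\ref{known}(ii). If $\eta$ corresponds to $C\in\fq(\alpha)$, then \eqref{resolvent} gives $\Lambda(\eta(I-\Lambda))=\int_0^\infty e^{-t}W^*(C_t-p_t)W\,dt$. So the map is continuous along monotone sequences in the interval $\fq(\alpha)$.
\end{proof}

\section{The finite range rank case}\label{sec-finite}

\subsection{Presentations of $q$-weight maps}

\begin{definition}\label{pres}
Let $\cb$ be a finite-dimensional C$^*$-algebra, $j:\cb\to\fb(\fk)$ a CP contraction, $\Theta:\fa(\fh)\to\cb$ a CP boundary weight map, and $\Psi:\cb\to\cb$ a $*$-preserving linear map. Put $\Xi_t=\Theta|_t\Lambda j$. We call $(j,\Theta,\Psi)$ a \emph{presentation} (of $j\Psi^{-1}\Theta$) if for all $t>0$:
\begin{enumerate}[(a)]
\item $-(\Psi+\Xi_t)$ is conditionally CP;
\item $\Psi(1)$ is invertible and $\Psi(1)\ge\Theta|_t(I-\Lambda(j(1)))$.
\end{enumerate}
\end{definition}

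\begin{lemma}\label{preslemma}
If $(j,\Theta,\Psi)$ is a presentation, then $\Psi$ is invertible and $\omega=j\Psi^{-1}\Theta$ is a $q$-weight map with
\begin{equation}\label{gbr}
\pi_t=j(\Psi+\Xi_t)^{-1}\Theta|_t .
\end{equation}
If $(j',\Theta',\Psi')$ is a presentation of $\omega'$ on the same algebra, with $j'\le j$, $\Theta'\le\Theta$ and $\Psi'+\Xi'_t\ge\Psi+\Xi_t$ for all $t$, then $\omega'\le_q\omega$.
\end{lemma}
\begin{proof}
Since $\Xi_t$ is CP, (C4) applies to both $\Psi$ and $\Psi+\Xi_t$. So $\omega$ is CP, and $\omega(I-\Lambda)\le j(1)$ by (b). Recall that $\iota+ab$ is invertible if and only if $\iota+ba$ is, and that then $(\iota+ab)^{-1}a=a(\iota+ba)^{-1}$. With $a=j$ and $b=\Psi^{-1}\Theta|_t\Lambda$ this gives \eqref{gbr}. By (b), $(\Psi+\Xi_t)(1)\ge\Theta|_t(I)$, so $\pi_t(I)\le I$. The last assertion follows from \eqref{gbr} and the identity $a^{-1}-a'^{-1}=a^{-1}(a'-a)a'^{-1}$.
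\end{proof}

In particular, for a positive central element $z\in\cb$, acting by multiplication,
$$\omega_z=j(\Psi+z)^{-1}\Theta$$
is a $q$-subordinate of $\omega$.

\begin{lemma}\label{allsub}
If a $q$-pure map $\omega$ has a presentation, then every non-zero $q$-subordinate of $\omega$ is $\omega_c$ for a scalar $c\in[0,\infty)$.
\end{lemma}
\begin{proof}
Let $\rho$ be a faithful normal state. By Theorem~\ref{known}(ii), $\eta\mapsto\rho(\eta(I-\Lambda))$ is injective on the $q$-subordinates. Along the path $\omega_c$ it moves continuously from its greatest value towards $0$.
\end{proof}

We represent $\cb=\bigoplus_i M_{n_i}(\cc)$ on $\cc^N$, where $N=\sum_i n_i$. By the Kraus decomposition, a CP boundary weight map into $\cb$ has the form
$$\Theta(A)=G^*(A\otimes I_\fm)G,\qquad G(x):\cc^N\to\fk\otimes\fm,\qquad \int_0^\infty(1-e^{-x})\|G(x)\|^2dx<\infty .$$
We call $G$ \emph{minimal} if $(I\otimes\xi^*)G\ne0$ for every non-zero $\xi\in\fm$. This can always be arranged. If $j$ is unital, with a Stinespring dilation $j=J^*\varrho(\cdot)J$, we put $\tG=(J\otimes I)G$. We omit tensor factors $I$ when no confusion can result. Then
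\begin{equation}\label{xi}
\Xi_t(b)=\int_t^\infty e^{-x}\tG(x)^*\varrho(b)\tG(x)\,dx,\qquad
\Theta(I-\Lambda)=\int_0^\infty(1-e^{-x})\tG(x)^*\tG(x)\,dx .
\end{equation}
Below, $L^2$ refers to Lebesgue measure on $(0,\infty)$. For the functions considered, membership in $L^2$ depends only on the behavior near $0$.

\begin{prop}\label{exist}
Let $\omega$ be a unital $q$-weight map of finite range rank with trivial normal spine, and let $j:\cb\to\range\omega$ be a unital complete order isomorphism. Then $\omega$ has a presentation $(j,\Theta,\Psi)$ in which $\Theta$ is onto and $\Psi(1)=\Theta(I-\Lambda)$. The map $\Psi$ is a limit of maps $a_t^{-1}(\iota-j^{-1}\pi_t\Lambda j)$, with $a_t$ positive, central and invertible. For any choice of $G$ and $J$,
$$\tG=G_0+R,\qquad R\in L^2,\qquad \varrho(b)G_0(x)=G_0(x)b\quad(b\in\cb),$$
and $G_0\xi\notin L^2$ for every non-zero $\xi\in\cc^N$.
\end{prop}
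\begin{proof}
Write $\omega=j\vartheta$. Since $\pi_t=\omega|_t-\omega|_t\Lambda\pi_t$, we can also write $\pi_t=j\sigma_t$, with $\sigma_t$ CP. Let $T_t=\sigma_t\Lambda j$. The definition of $\pi_t$ gives
$$(\iota-T_t)^{-1}=\iota+\vartheta|_t\Lambda j,\qquad \sigma_t=(\iota-T_t)\vartheta|_t,$$
and $T_t\to\iota$ by Theorem~\ref{known}(iv). Let $z_i$ be the minimal central projections of $\cb$, and normalize each summand separately by setting $a_t=\sum_i\|z_i(\iota-T_t)\|z_i$. Along some sequence $t\to0$, the maps $a_t^{-1}(\iota-T_t)$ converge to a map $\Psi$ with $\|z_i\Psi\|=1$ for every $i$.

Put $\Theta=\Psi\vartheta$, so that $\Psi(1)=\Theta(I-\Lambda)$. For fixed $s>0$, along the same sequence,
$$\Theta|_s(A)=\lim_t a_t^{-1}\sigma_t(A|_s),\qquad
(\Psi+\Xi_s)(b)=\lim_t a_t^{-1}\big(b-\sigma_t(E(0,s)\Lambda(j(b)))\big).$$
So $\Theta$ is CP and Definition~\ref{pres}(a) holds. Moreover $\Psi=(\Psi+\Xi_s)(\iota-T_s)$. As $\|z_i\Psi\|=1$ and $T_s\to\iota$, it follows that $\|z_i\Xi_s\|=\|z_i\Xi_s(1)\|\to\infty$ as $s\to0$. By \eqref{xi}, $\tG z_i\notin L^2$ for every $i$.

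By (C1) and \eqref{xi}, for every unitary $u\in\cb$ and $s>0$,
$$\int_s^\infty e^{-x}(\varrho(u)\tG-\tG u)^*(\varrho(u)\tG-\tG u)\,dx=\partial\Xi_s(u)\le-\partial\Psi(u)\le4\|\Psi\|\,1 .$$
Let $G_0=\int\varrho(u)\tG u^*du$, the average over the unitary group of $\cb$. Then $G_0$ intertwines, and the estimate shows that $R=\tG-G_0\in L^2$. The operator $G_0(x)^*G_0(x)$ commutes with $\cb$, so it equals $\sum_i f_i(x)z_i$ with $f_i\ge0$. No $f_i$ is integrable, since $\tG z_i\notin L^2$. Therefore $G_0\xi\notin L^2$ for $\xi\ne0$.

In particular $\tG\xi\neq0$ for $\xi\ne0$, so $\Psi(1)=\Theta(I-\Lambda)$ is invertible by \eqref{xi}. Thus Definition~\ref{pres}(b) holds, $\Psi$ is invertible, $\omega=j\Psi^{-1}\Theta$, and $\Theta$ is onto.
\end{proof}

\subsection{$q$-purity}
Suppose that $\cb=M_n(\cc)$, that $\varrho(b)=b\otimes I$ on $\cc^n\otimes\fk_0$, and that
\begin{equation}\label{tail}
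\tG=I\otimes F+R,\qquad F(x)\in\fk_0\otimes\fm,\qquad F\notin L^2,\qquad R\in L^2 .
\end{equation}
Put
$$m_t=\int_t^\infty e^{-x}\|F(x)\|^2dx,\qquad \Phi_t(b)=\int_t^\infty e^{-x}R(x)^*(b\otimes I)R(x)\,dx .$$
The map $\Phi_t$ is defined also for $t=0$. Expanding \eqref{xi} gives $\Xi_t(b)=m_tb+k_t^*b+bk_t+\Phi_t(b)$, where $k_t=O(m_t^{1/2})$ by the Cauchy--Schwarz inequality. Hence
\begin{equation}\label{asym}
\Xi_t-\Phi_t\ \text{ is a drift for }t>0,\qquad m_t\to\infty\ \text{ and }\ m_t^{-1}\Xi_t\to\iota\ \text{ as }t\to0 .
\end{equation}

\begin{prop}\label{factor}
In Proposition~\ref{exist}, suppose that $\omega$ is $q$-pure. Then $\cb=M_n(\cc)$ for some $n$, and so \eqref{tail} holds. Suppose that $G$ and the dilation $J$ are minimal, and let $\mu(A)=(F,(A\otimes I)F)$. Then $\mu(\cdot)I/\mu(I-\Lambda)$ is a unital $q$-pure $q$-weight map over $\fk_0$ with trivial normal spine.
\end{prop}
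\begin{proof}
Let $z$ be positive and central. By Lemma~\ref{allsub}, $\omega_z=\omega_c$ for a scalar $c$. Since $j$ is injective and $\Theta$ is onto, $z=c1$. So $\cb$ is a factor, and the intertwiner $G_0$ has the form $I\otimes F$.

We claim that $(\zeta^*\otimes I)F\notin L^2$ and $(I\otimes\xi^*)F\notin L^2$ for all unit vectors $\zeta\in\fk_0$ and $\xi\in\fm$. Suppose not. In the first case let $e=I-\zeta\zeta^*$ and $e'=I$. In the second let $e=I$ and $e'=I-\xi\xi^*$. Define
\begin{gather*}
j'(b)=J^*(b\otimes e)J,\qquad \Theta'(A)=G^*(A\otimes e')G,\\
\Delta_t(b)=\int_t^\infty e^{-x}\tG^*\big(b\otimes(I-e\otimes e')\big)\tG\,dx .
\end{gather*}
By our supposition, $\Delta_0$ is finite. Put $\Psi'=\Psi+\Delta_0$ and note that $\Xi'_t=\Xi_t-\Delta_t$. For $s<t$,
$$-(\Psi'+\Xi'_t)=-(\Psi+\Xi_s)+(\Xi'_s-\Xi'_t)-(\Delta_0-\Delta_s).$$
The first two terms are conditionally CP and the last tends to $0$ with $s$, so Definition~\ref{pres}(a) holds. Condition (b) follows from
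$$I\otimes e'-e^{-x}e\otimes e'\le(1-e^{-x})I+e^{-x}(I-e\otimes e').$$
Finally $(\Psi'+\Xi'_t)-(\Psi+\Xi_t)=\Delta_0-\Delta_t$ is CP. By Lemma~\ref{preslemma}, $\omega'=j'\Psi'^{-1}\Theta'$ is a $q$-subordinate of $\omega$.

The map $\Theta'|_t\Lambda j$ is $\Xi_t$ in the first case and $\Xi'_t$ in the second. So \eqref{gbr} and \eqref{asym} give
$$\pi'_t\Lambda j\to j',\qquad m_t^{-1}\omega'|_t\Lambda j\to j'\Psi'^{-1}\qquad(t\to0).$$
We have $j'\ne0$ because $\Xi'_t\neq0$ for small $t$. So $\omega'\ne0$, and $\omega'=\omega_c$ for some $c$ by Lemma~\ref{allsub}. The two limits for $\omega_c$ are $j$ and $j(\Psi+c)^{-1}$. Hence $j'=j$ and $\Psi'=\Psi+c$, and then $\Theta'=\Theta$. But $j'=j$ contradicts the minimality of $J$ in the first case, and $\Theta'=\Theta$ contradicts the minimality of $G$ in the second. This proves the claim.

The first half of the claim says that $\mu(\Lambda(\zeta\zeta^*))=\infty$ for all $\zeta$. A positive boundary weight dominated by $\mu$ has the form $(F,(\,\cdot\otimes Y)F)$ with $0\le Y\le I$. If $Y\ne0$, then $Y$ dominates a positive multiple of some $\xi\xi^*$, and the weight is unbounded by the second half of the claim. Theorem~\ref{known}(v) now applies.
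\end{proof}

\subsection{$q$-corners}

\begin{lemma}\label{corner}
For $i=1,2$, let $\omega_i$ be a unital $q$-pure $q$-weight map over $\fk_i$ with trivial normal spine. Suppose that $\omega_i$ has a presentation $(j_i,\Theta_i,\Psi_i)$ on $M_{n_i}(\cc)$ with $j_i$ unital and $\Psi_i(1)=\Theta_i(I-\Lambda)$. Suppose also that both presentations satisfy \eqref{tail} with the same $\fk_0$, $\fm$ and $F$. Then $\omega_1$ and $\omega_2$ induce cocycle conjugate E$_0$-semigroups.
\end{lemma}
\begin{proof}
Let $n=n_1+n_2$, and let $e_i\in M_n(\cc)$ be the projection onto $\cc^{n_i}$. The direct sums $J=J_1\oplus J_2$ and $G=G_1\oplus G_2$ define block maps $j:M_n(\cc)\to\fb(\fk_1\oplus\fk_2)$ and $\Theta$. They satisfy \eqref{tail} with $R=R_1\oplus R_2$, and hence \eqref{asym}. The CP maps $m_t^{-1}\Theta|_t\Lambda$ composed with $j$ tend to $\iota$. So $j$ is injective, and a map $\sigma$ into $M_n(\cc)$ is CP whenever $j\sigma$ is.

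Let $\Phi^i_t$ be the $i$th diagonal block of $\Phi_t$. By Definition~\ref{pres}(a) and \eqref{asym}, $-\Psi_i-\Phi^i_t$ is conditionally CP for $t>0$, and so also for $t=0$. By (C2),
$$-\Psi_i(b)=\Phi^i_0(b)+\sum_l Y_{il}^*bY_{il}+k_i^*b+bk_i,\qquad \tr Y_{il}=0 .$$
Regard $Y_{il}$ as an element of $e_iM_n(\cc)e_i$, let $k=k_1\oplus k_2$, and define $\Psi$ on $M_n(\cc)$ by
$$-\Psi(b)=\Phi_0(b)+\sum_{i,l}Y_{il}^*bY_{il}+k^*b+bk .$$
This is a block map with diagonal blocks $\Psi_i$, and $\Psi(1)=\Theta(I-\Lambda)$ is invertible. Up to a drift, $-(\Psi+\Xi_t)$ is the CP map $\Phi_0-\Phi_t+\sum Y_{il}^*(\cdot)Y_{il}$. So $(j,\Theta,\Psi)$ is a presentation of a block $q$-weight map $\Omega$ with diagonal blocks $\omega_1,\omega_2$. Its corner is non-zero, since $m_t^{-1}\Omega|_t\Lambda j\to j\Psi^{-1}$.

Let $\Omega'\le_q\Omega$ be a block $q$-weight map with the same corner. Its diagonal blocks are $q$-subordinates of the $\omega_i$, and they are non-zero by complete positivity. By Lemma~\ref{allsub} there are $c_1,c_2\ge0$ with
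$$\Omega'=j\Psi'^{-1}\Theta,\qquad \Psi'(b)=\Psi(b)+c_1e_1be_1+c_2e_2be_2 .$$
The computation of \eqref{gbr} applies to $\Omega'$, so $(\Psi'+\Xi_t)^{-1}\Theta|_t$ is CP. Composing with $b\mapsto E(0,s)\Lambda(j(b))$ for $s>t$, we find that
$$(\Psi'+\Xi_t)^{-1}(\Xi_t-\Xi_s)=\iota-(\Psi'+\Xi_t)^{-1}(\Psi'+\Xi_s)$$
is CP. Subtract $\iota$, multiply by $m_t$ and let $t\to0$. By \eqref{asym}, $-(\Psi'+\Xi_s)$ is conditionally CP. Now discard the drift and let $s\to0$. It follows that
$$b\mapsto\sum_{i,l}Y_{il}^*bY_{il}-c_1e_1be_1-c_2e_2be_2$$
is conditionally CP. Applying (C3) with $X=e_1/n_1-e_2/n_2$ gives $c_1+c_2\le0$. So $\Omega'=\Omega$ and the corner is hyper-maximal. Theorem~\ref{known}(iii) completes the proof.
\end{proof}

\begin{theorem}\label{finite}
Let $\omega$ be a unital $q$-pure $q$-weight map of finite range rank over a separable Hilbert space, and suppose that it induces an E$_0$-semigroup $\alpha$ of type II$_0$. Then the range rank of $\omega$ is a perfect square, and $\alpha$ is cocycle conjugate to the E$_0$-semigroup induced by a unital $q$-pure $q$-weight map of range rank one.
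\end{theorem}
\begin{proof}
By Theorem~\ref{known}(iv) and Proposition~\ref{factor}, the range rank is $n^2$. The range rank one map of Proposition~\ref{factor} has a presentation on $\cc$ with $J=I$, $G=F$ and $\Psi=\mu(I-\Lambda)$. Apply Lemma~\ref{corner} to this map and $\omega$.
\end{proof}

\begin{theorem}\label{criterion}
For $i=1,2$, let $\omega_i=\mu_i(\cdot)I$ be a unital $q$-pure $q$-weight map with trivial normal spine over a separable Hilbert space $\fk_i$. The induced E$_0$-semigroups are cocycle conjugate if and only if there are a unitary $U:\fk_1\to\fk_2$, a number $\lambda>0$ and functions $F_i:(0,\infty)\to\fk_i\otimes\ell^2$ such that
$$\mu_i(A)=(F_i,(A\otimes I)F_i),\qquad F_2-\lambda(U\otimes I)F_1\in L^2 .$$
\end{theorem}
\begin{proof}
If the condition holds, apply Lemma~\ref{corner} with $n_i=1$, $J_1=U$, $J_2=I$, $G_1=\lambda F_1$ and $G_2=F=F_2$.

Conversely, let $\Omega$ be a block $q$-weight map whose corner $\gamma$ is hyper-maximal from $\omega_1$ to $\omega_2$. Then $\gamma\ne0$. Let $\Pi_t$ be the generalized boundary representation of $\Omega$. Its diagonal blocks are $\mu_i|_t(\cdot)I/(1+\mu_i|_t(\Lambda))$, so $\|\Pi_t(E(s,\infty))\|\to0$ as $t\to0$. Hence
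$$(\iota-\Pi_t\Lambda)\Omega|_s(A)=\Pi_t(A|_s)\to0$$
in norm. Let $L$ be a point-weak cluster point of $\Pi_t\Lambda$ as $t\to0$. It is a unital CP block map fixing the range of each $\Omega|_s$, and its diagonal blocks are $\varphi_i(\cdot)I$ for states $\varphi_i$.

Let $\mathcal X\subseteq\fb(\fk_2,\fk_1)$ be the space fixed by the corner of $L$. For $X,X_1,X_2\in\mathcal X$, the Schwarz inequality gives
$$XX^*\le\varphi_1(XX^*)I,\qquad [X_a^*X_b]_{a,b}\le[\varphi_2(X_a^*X_b)I]_{a,b}.$$
In particular $\varphi_1(XX^*)=\|X\|^2=\varphi_2(X^*X)$. Suppose that $X_1,X_2$ are orthonormal for the inner product $\varphi_2(X^*Y)$. Then the row $(X_1\ X_2)$ is a contraction, while $\varphi_1(X_1X_1^*+X_2X_2^*)=2$, which is impossible. So $\dim\mathcal X\le1$. Therefore each $\gamma|_s$, and with them $\gamma$, takes values in $\cc X$ for a single $X$ of norm one.

Choose isometries $J_i:\fk_i\to\fk_0$ with $J_1^*J_2=X$, let $J=J_1\oplus J_2$, and put
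$$j(b)=J^*(b\otimes I)J=\begin{bmatrix}b_{11}I&b_{12}X\\ b_{21}X^*&b_{22}I\end{bmatrix}.$$
This is a unital CP map of $M_2(\cc)$ onto $\range\Omega$. Its inverse is CP, being the limit of the compressions to pairs of unit vectors $\xi_k\in\fk_1$, $\eta_k\in\fk_2$ with $(\xi_k,X\eta_k)\to1$. So Proposition~\ref{exist} applies to $\Omega$. The resulting $\Psi$ is a limit of block maps, and therefore $\Theta=\Psi j^{-1}\Omega$ is a block map with diagonal entries $\lambda_i^2\mu_i$, where $\lambda_i>0$.

It follows that $G=G_1\oplus G_2$, where $G_i$ takes values in $\fk_i\otimes\fm$ and $F_i=G_i/\lambda_i$ represents $\mu_i$. We may take $\fm=\ell^2$. By \eqref{tail}, $J_1G_1-J_2G_2\in L^2$. Pointwise,
\begin{align*}
\|J_1G_1-J_2G_2\|^2&=\|G_1-XG_2\|^2+(G_2,(I-X^*X)G_2)\\
&=\|G_2-X^*G_1\|^2+(G_1,(I-XX^*)G_1).
\end{align*}
A non-zero positive operator dominates a positive multiple of a rank one projection. So Theorem~\ref{known}(v) forces $X^*X=I$ and $XX^*=I$. Take $U=X^*$ and $\lambda=\lambda_1/\lambda_2$.
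\end{proof}

\section{The infinite range rank case}\label{sec-infinite}

\begin{theorem}\label{main}
Let $D\subseteq[0,1]$ be a closed set containing $0$ and $1$. There are continuum many mutually non-cocycle conjugate $q$-pure E$_0$-semigroups $\alpha$ of type II$_0$ with $D(\alpha)=D$, none of which is cocycle conjugate to an E$_0$-semigroup induced by a $q$-weight map of finite range rank.
\end{theorem}

The rest of the paper proves this theorem. The examples come from random Cantor sets whose pieces carry a level in $D$. A piece of a given level contains so many pieces of lower levels that a cocycle either vanishes on it or ignores all the lower levels.

\subsection{Random Cantor sets}
Let $m$ be the image of Lebesgue measure on $(0,1]$ under $x\mapsto\min(D\cap[x,1])$. We call the points of $D\setminus\{0\}$ \emph{levels}. We have $m((0,d])=d$ for $d\in D$, and the atoms of $m$ are the right endpoints of the components of $[0,1]\setminus D$. Define integers
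$$B_1=1,\qquad M_k=((k+3)B_k)^k,\qquad B_{k+1}=(k+1+M_k)B_k,\qquad N_k(s)=\lceil M_k^s\rceil .$$
For $i\le n$ and $r\in(0,1]$ these satisfy
\begin{equation}\label{growth}
\prod_{k=i}^n(k+1+N_k(r))\le B_n(n+3)M_n^r=M_n^{r+1/n}.
\end{equation}
Let $h_k(s)=k+1$ if $s$ is an atom, and $h_k(s)=1$ otherwise. Fix positive numbers $\eps_k$ with
\begin{equation}\label{scales}
\eps_{k+1}<\eps_k/4,\qquad B_{k+1}\eps_k\le2^{-k}.
\end{equation}
A \emph{label} is a triple $(v,a,i)$, where $v\in[0,1]$ is rational or an atom, $a\in\{0,1\}$, and $i\ge1$ is an integer. Choose pairwise disjoint open intervals $I_{v,a,i}\subseteq(1,2)$, one for each of the countably many labels.

We grow a random ordered tree, making all choices independently. A node of generation $k\ge1$ and level $s$ has the following children, all of generation $k+1$. First come $h_k(s)$ children of level $s$, called its \emph{heirs}. Then we draw $N_k(s)$ samples from $m$, and each sample $s'<s$ gives one more child, of level $s'$. Between the $i$th child and the next we place a \emph{gap} of generation $k$, whose length is uniformly distributed in $\eps_kI_{v,a,i}$. Here $(v,a)=(s,1)$ if $s$ is an atom, and $(v,a)=(\lfloor ks\rfloor/k,0)$ otherwise. The length of a gap determines its generation and its label.

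Start from a root of generation $k$ and level $s$. There are at most $B_{n+1}$ gaps of generation $n$, so the sum $\ell$ of all gap lengths is at most $2^{2-k}$. Lay the gaps out as open intervals in their left to right order, the left endpoint of each being the sum of the lengths of those before it. Their complement in $[0,\ell]$ is a compact Lebesgue null set $Y$, which we call a \emph{cluster} of generation $k$ and level $s$. It is the union of translates of the clusters of its children, separated by the gaps of the root. We regard a cluster as carrying its tree, and we write $P_{k,s}$ for its law.

Almost surely, for every node,
\begin{equation}\label{many}
\text{the number of children of its leftmost descendant in generation $n$ tends to $\infty$.}
\end{equation}
This is clear for atoms. For other levels $s$, the number is one plus a binomial variable with parameters $N_n(s)$ and $s$. Since $\sum_n N_n(s)^{-1}<\infty$, Chebyshev's inequality and the Borel--Cantelli lemma give \eqref{many}. In particular every subcluster has more than one point, so $Y$ is perfect.

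A \emph{word} of generation $k$ in $(0,t)$ is a finite, possibly empty, sequence $w=(x_i,s_i,Y_i)_{i=1}^n$, where $Y_i$ is a cluster of generation $k$ and level $s_i$, and
$$0<x_1,\qquad x_i+\max Y_i<x_{i+1},\qquad x_n+\max Y_n<t .$$
Let $\lambda^k_t$ be the restriction to words of the measure $\sum_{n\ge0}\prod_{i=1}^n dx_i\,m(ds_i)\,P_{k,s_i}(dY_i)$. Its total mass is at most $e^t$. Let $\nu_t^k$ be its image under $w\mapsto Z(w)=\bigcup_i(x_i+Y_i)$, and put $\nu_t=\sum_k2^{-k}\nu_t^k$. Then $\nu_t(\{\emptyset\})>0$. Since clusters are Lebesgue null, $\nu_t(r\in Z)=0$ for every $r$.

\begin{lemma}\label{expand}
Replacing each cluster in a word by its children carries $\lambda_t^k$ to a measure absolutely continuous with respect to $\lambda_t^{k+1}$. The image of $\nu_s\otimes\nu_t$ under $(Z,Z')\mapsto Z\cup(s+Z')$ is equivalent to $\nu_{s+t}$.
\end{lemma}
\begin{proof}
Fix the number of clusters and the number of children of each. The joint law of the levels of the children is absolutely continuous with respect to a power of $m$, because a level is copied to several heirs only when it is an atom. Given these levels, the clusters of the children are independent with laws $P_{k+1,\cdot}$, before we restrict to words. Given these clusters as well, the positions $x_i$ and the lengths of the generation $k$ gaps have an absolutely continuous joint law. The positions of the children are obtained from them by an invertible affine map. This proves the first assertion, and so $\nu_t^k\ll\nu_t^{k+1}$.

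It follows that $\nu_s\otimes\nu_t$ is equivalent to $\sum_k2^{-k}\nu_s^k\otimes\nu_t^k$. Concatenation carries $\lambda^k_s\otimes\lambda^k_t$ to the restriction of $\lambda_{s+t}^k$ to the words in which no interval $[x_i,x_i+\max Y_i]$ contains $s$. So the image $\nu$ of $\nu_s\otimes\nu_t$ satisfies $\nu\ll\nu_{s+t}$.

Conversely, on the event $\operatorname{dist}(s,Z)>2^{2-k'}$ no cluster of generation $k'$ can straddle $s$. So on this event $\nu^k_{s+t}\ll\nu^{k'}_{s+t}\ll\nu$ whenever $k\le k'$. As $k'\to\infty$ these events exhaust almost all $Z$, and therefore $\nu_{s+t}\ll\nu$.
\end{proof}

Thus $\nu_1$ defines a stationary factorizing measure type in the sense of Liebscher (see \cite[Section 2]{floricel} for the passage between the two formulations). By \cite[Section 4]{liebscher}, the spaces $E_t=L^2(\nu_t)$ form a product system. Its multiplication is concatenation, corrected by the square root of the Radon--Nikodym derivative.

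The normalized indicators of $\{\emptyset\}$ form a unit $u$. There are no other units up to scalars, by the argument of \cite[Theorem 2.1]{tsirelson}, which runs as follows. Let $u'$ be a normalized unit, so that $|(u_t,u'_t)|^2=e^{-ct}$ for some $c<\infty$. Under $|u'_1|^2\nu_1$, the expected number of dyadic intervals of length $2^{-n}$ that meet $Z$ is at most $c$. So $Z$ is almost surely finite. Being perfect, it is empty.

Hence $E$ has type II$_0$. By \cite{arv,powers-flows}, it is the product system of an E$_0$-semigroup $\alpha$ which is a CP-flow.

\subsection{$q$-purity}
For a compact set $Z$, let $v_k(Z)$ be the largest $v$ such that some bounded complementary interval of $Z$ has length in some $\eps_kI_{v,a,i}$, with $v_k(Z)=0$ if there is none. Put $\lev(Z)=\limsup_k v_k(Z)$. For an atom $d$, put
$$L_d(Z)=\limsup_k\frac1{k!}\,\#\{\text{bounded complementary intervals of $Z$ with length in }\eps_kI_{d,1,1}\}.$$
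Let $w$ be a word of generation $k$. The finitely many intervals between its clusters do not affect these limits. Levels never increase along the tree, so by \eqref{many}, $\lev(Z(w))=\max_i s_i$ almost everywhere, with $\lev(\emptyset)=0$. If $\lev(Z(w))\le d$, then
$$L_d(Z(w))=\#\{i:s_i=d\}/k!,$$
because a node of generation $n$ and level $d$ has $n+1$ heirs and exactly one gap with label $(d,1,1)$.

For $d\in D$, let $\theta\in(0,1]$ if $d$ is an atom and $\theta=1$ otherwise. Define
$$f_{d,\theta}(Z)=\mathbf 1_{\{\lev(Z)\le d\}}\,\theta^{L_d(Z)},$$
where the second factor is omitted if $\theta=1$.

\begin{prop}\label{cocycles}
The elements of $\fq(\alpha)$ are exactly the multiplications by the functions $f_{d,\theta}$. Consequently $\alpha$ is $q$-pure and $D(\alpha)=D$.
\end{prop}
\begin{proof}
By the formulas above, $f_{d,\theta}$ is multiplicative under concatenation and equals $1$ on $\emptyset$. So it defines an element of $\fq(\alpha)$. These functions are ordered lexicographically by $(d,\theta)$. They are almost everywhere $\{0,1\}$-valued exactly when $\theta=1$. The functions $f_{d,1}$ are distinct, because $m((d,d'])=d'-d$ for $d<d'$ in $D$. It remains to show that there are no other cocycles.

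\emph{Step 1: reduction to clusters.} Let $C\in\fq(\alpha)$. Since $C_su_s=u_s$, the operator $C_t$ commutes with the projections onto the subspaces $E_r\otimes\cc u_s\otimes E_{t-r-s}$. These are the multiplications by the indicators of $\{Z\cap(r,r+s)=\emptyset\}$, and they generate the maximal abelian algebra $L^\infty(\nu_t)$. So $C_t$ is multiplication by a function $f_t$ with values in $[0,1]$. We have $f_t(\emptyset)=1$ and, for each $s$ and $t$,
$$f_{s+t}(Z\cup(s+Z'))=f_s(Z)f_t(Z')\quad\text{almost everywhere.}$$
Taking $Z'=\emptyset$ shows that the $f_t$ are the restrictions of one Borel function $f$. Taking $Z=\emptyset$ shows that $f(s+Z')=f(Z')$ almost everywhere, for each $s$.

Put $g(Y)=\int_0^1f(x+Y)\,dx$. By Fubini's theorem, $f(x+Y)=g(Y)$ for almost every word with one cluster. Cutting a word at rational points between its clusters gives
\begin{equation}\label{wordprod}
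f(Z(w))=\prod_i g(Y_i)\qquad\text{for $\lambda_t^k$-almost every }w .
\end{equation}
By Lemma~\ref{expand}, we may apply \eqref{wordprod} both to a word with one cluster and to the word formed by its children. So there is a set $S$ of levels with $m(S)=1$ such that, for $s\in S$ and all $k$,
\begin{equation}\label{children}
g(Y)=\prod_{Y'\text{ a child of }Y}g(Y')\qquad P_{k,s}\text{-almost surely.}
\end{equation}
Let $\varphi_k(s)=\int g\,dP_{k,s}$ and $\delta_k(s)=\int_{(0,s)}(1-\varphi_k)\,dm$. Taking expectations in \eqref{children} gives
\begin{equation}\label{recursion}
\varphi_k(s)=\varphi_{k+1}(s)^{h_k(s)}\,(1-\delta_{k+1}(s))^{N_k(s)},\qquad s\in S .
\end{equation}

\emph{Step 2: if $s\in S$ and $\varphi_k(s)>0$ for some $k$, then $\delta_i(s)=0$ for all $i$.} By \eqref{recursion}, $\varphi_k(s)\le(1-\delta_{n+1}(s))^{N_n(s)}$ for $n\ge k$. So
$$\delta_{n+1}(s)\le cM_n^{-s},\qquad c=-\log\varphi_k(s).$$
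Fix $r\in(0,s)$ and put $\Delta_i=\int_{(0,r]}(1-\varphi_i)\,dm$. For $s'\in S$ with $s'\le r$, equation \eqref{recursion} gives
$$1-\varphi_i(s')\le(i+1)(1-\varphi_{i+1}(s'))+N_i(r)\Delta_{i+1}.$$
Integrating, we get $\Delta_i\le(i+1+N_i(r))\Delta_{i+1}$. Since $\Delta_{n+1}\le\delta_{n+1}(s)$, it follows from \eqref{growth} that
$$\Delta_i\le M_n^{r+1/n}\Delta_{n+1}\le cM_n^{r-s+1/n}\to0\qquad(n\to\infty).$$
So $\Delta_i=0$ for every $r<s$, and $\delta_i(s)=0$.

\emph{Step 3: the critical level.} Let $d\in D$ be the supremum of the $s\in S$ with $\varphi_k(s)>0$ for some $k$, and let $d=0$ if there are none. Then $g=0$ almost surely on clusters of almost every level above $d$. By Step 2, $g=1$ almost surely on clusters of almost every level below $d$. If $d$ is not an atom, \eqref{wordprod} gives $f=f_{d,1}$.

Suppose that $d$ is an atom, so that $d\in S$, and let $Y$ have law $P_{k,d}$. By \eqref{children}, for each $n>k$, $g(Y)$ is almost surely the product of the values of $g$ on the descendants of level $d$ in generation $n$. These are the iterated heirs, and their clusters are independent of all the choices made by nodes of generation less than $n$. As $n$ is arbitrary, $g(Y)$ is independent of itself, so it is the constant $\varphi_k(d)$.

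By \eqref{recursion}, $\varphi_k(d)=\varphi_{k+1}(d)^{k+1}$. Hence $\varphi_k(d)=\theta^{1/k!}$ for some $\theta\in[0,1]$. If $\theta>0$, then \eqref{wordprod} gives $f=f_{d,\theta}$. If $\theta=0$, it gives $f=f_{d',1}$, where $d'$ is the predecessor of $d$ in $D$.
\end{proof}

\subsection{Range rank}

\begin{prop}\label{norank}
No unital $q$-weight map of finite range rank induces an E$_0$-semigroup whose product system is isomorphic to $E$.
\end{prop}
\begin{proof}
Suppose that $\omega$ is such a map over $\fk$, and let $V=\range\omega$ and $r=\dim V$. Let $\beta$ be its CP-flow, and in this proof let $(\alpha,W)$ be the minimal flow dilation of $\beta$. We shall see that the future of $Z$ after a gap can be predicted from $r$ parameters, whereas the labels require more.

The unit of $E$ is unique up to scalars, so $\alpha_s(p_t)$ corresponds to the indicator of $\{Z\cap(s,s+t)=\emptyset\}$. The resulting representations of the algebras $L^\infty(\nu_t)$ are consistent. They define a projection-valued measure $P$ on the closed subsets of $(0,\infty)$, under which the law of $Z\cap(0,t)$ is absolutely continuous with respect to $\nu_t$. Put $\theta_tZ=(Z-t)\cap(0,\infty)$. Then $\alpha_t(P(\cg))=P(\theta_tZ\in\cg)$ for every event $\cg$.

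Let $Q(\cg)=W^*P(\cg)W$. If $\mathcal F$ depends only on $Z\cap(0,t)$, then $P(\mathcal F)$ commutes with the range of $\alpha_t$. Since $\alpha_t(WW^*)W=W$, we obtain
\begin{equation}\label{markov}
Q(\mathcal F\cap\{\theta_tZ\in\cg\})=W^*P(\mathcal F)\,\alpha_t(WQ(\cg)W^*)\,W .
\end{equation}
This equals $\beta_t(Q(\cg))$ when $\mathcal F$ is the sure event, and $S_tQ(\cg)S_t^*$ when $\mathcal F=\{Z\cap(0,t)=\emptyset\}$.

\emph{Step 1: translation invariant events.} Let $\mathcal V=V\otimes L^\infty(0,\infty)$. This is a $\sigma$-weakly closed subspace of $\fb(\fh)$ which contains $I$ and is invariant under $A\mapsto S_tAS_t^*$. By \eqref{resolvent} it is invariant under the resolvent of $\beta$, and hence under its powers. So if $A\in\mathcal V$ and a normal functional $\psi$ annihilates $\mathcal V$, then $\int_0^\infty t^ne^{-t}\psi(\beta_t(A))\,dt=0$ for all $n\ge0$. By uniqueness of Laplace transforms, $\psi(\beta_t(A))=0$. Therefore $\beta_t(\mathcal V)\subseteq\mathcal V$.

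By \eqref{markov}, $Q(\cg)\in\mathcal V$ when $\cg$ is the event that $Z$ misses a given finite union of bounded open intervals. By Dynkin's lemma, the same holds for every event.

Suppose now that $\cg$ depends only on $Z-\min Z$. Then
$$Q(\cg)=S_tQ(\cg)S_t^*+Q(\cg\cap\{Z\cap(0,t)\neq\emptyset\}),$$
and the last term lies between $0$ and $I-S_tS_t^*$. So $S_t^*Q(\cg)S_t=Q(\cg)$ for all $t$. The $V$-valued function representing $Q(\cg)$ is therefore constant, that is,
\begin{equation}\label{inV}
Q(\cg)\in V\otimes I .
\end{equation}

\emph{Step 2: a matrix of rank at most $r$.} Fix a normal state $\rho$ on $\fb(\fh)$ and let $\mathbb P=\rho\circ Q$. Given $k$, let $\eta=\eps_k/2$ and $\sigma_0=0$. Let $\sigma_{i+1}$ be the first multiple $t>\sigma_i$ of $\eta$ with
$$Z\cap(\sigma_i,t)\ne\emptyset,\qquad Z\cap(t-\eta,t)=\emptyset ,$$
or $\infty$ if there is none. For $0\le l\le r$, let $\cg_l$ be the event that the first complementary interval to the right of $\min Z$ which is longer than $\eps_k$ has its length in $\bigcup_{v,a}\eps_kI_{v,a,l+1}$. These events are disjoint and depend only on $Z-\min Z$. Consider the matrix
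$$H^{(k)}_{il}=\mathbb P(\sigma_i<\infty,\ \theta_{\sigma_i}Z\in\cg_l),\qquad 0\le i,l\le r .$$
Summing \eqref{markov} over the countably many values of $\sigma_i$ shows that $H^{(k)}_{il}=\psi_i(Q(\cg_l))$ for linear functionals $\psi_i$. By \eqref{inV}, $H^{(k)}$ has rank at most $r$.

\emph{Step 3: the matrix tends to the identity.} We have $\mathbb P(Z\cap(0,t)=\emptyset)=\rho(S_tS_t^*)\to0$ as $t\to\infty$. So, by absolute continuity and \eqref{many}, the following holds $\mathbb P$-almost surely for all large $k$: the set $Z$ begins with a translate of a cluster of generation $k$ that has at least $r+2$ children.

The gaps between these children are longer than $2\eta$, and by \eqref{scales} the gaps inside them are shorter than $\eta$. So for $1\le i\le r$ the time $\sigma_i$ lies in the $i$th gap between children, and $\theta_{\sigma_i}Z\in\cg_i$ for $0\le i\le r$. Hence $H^{(k)}_{ii}\to1$ as $k\to\infty$. The entries are non-negative and each row has sum at most $1$, so $H^{(k)}$ tends to the identity matrix of size $r+1$. This contradicts Step 2.
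\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Propositions~\ref{cocycles} and~\ref{norank}, every sequence satisfying \eqref{scales} gives an E$_0$-semigroup with the stated properties. Fix one such sequence. Each of its subsequences also satisfies \eqref{scales}, and there are continuum many subsequences any two of which have only finitely many terms in common.

Let $\nu_1$ and $\nu'_1$ be the measures built from two of these subsequences. For $\nu_1$-almost every non-empty $Z$, there are infinitely many complementary intervals, and all but finitely many have lengths in the intervals $(\eps,2\eps)$ with $\eps$ in the first subsequence. The analogous statement holds for $\nu_1'$. So $\nu_1$ and $\nu_1'$ are mutually singular on the non-empty sets.

An isomorphism between the two product systems would preserve the unit up to scalars. As in \cite[Theorem 4.2]{tsirelson}, it would then intertwine the indicators of the events $\{Z\cap(s,t)=\emptyset\}$, hence those of all events, and so make $\nu_1$ and $\nu_1'$ equivalent. Therefore the product systems are not isomorphic, and the E$_0$-semigroups are not cocycle conjugate.
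\end{proof}

\end{document}
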